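\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sU}{\mathcal U}
\newcommand{\ratl}{\dashrightarrow}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
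\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

\title[The cone conjecture for K\"ahler symplectic varieties]{The Morrison--Kawamata cone conjecture for K\"ahler symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a transcendental form of the Morrison--Kawamata cone conjecture for all primitive symplectic varieties, with no assumption on projectivity, on the singularities or on $b_2$: the automorphism group has a fundamental domain with finitely many sides on the cone of nef and big $(1,1)$-classes, and so does the bimeromorphic automorphism group on the big movable cone. For an arbitrary compact K\"ahler symplectic variety we obtain semialgebraic fundamental sets, and a four-dimensional torus shows that polyhedral fundamental domains need not exist. In particular, every compact K\"ahler symplectic variety has only finitely many symplectic bimeromorphic models.
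\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The nef cone of a variety with trivial canonical class can be round, or have infinitely many faces. Morrison \cite{Mor93} and Kawamata \cite{Kaw97} predicted that symmetries account for all of this complexity. If a group acts linearly on a convex cone $C$, we call $D\subset C$ a \emph{fundamental domain} if its translates cover $C$ and the interiors of $D$ and $gD$ are disjoint whenever $g$ acts nontrivially. For a projective variety $X$, let $\Nef^+(X)$ and $\Mov^+(X)$ be the convex hulls of the rational classes in the nef cone and in the closed movable cone.

\begin{conjecture}[Cone conjecture]\label{conj}
Let $X$ be a $\Q$-factorial terminal projective variety with $K_X\equiv0$.
\begin{enumerate}
\item The group $\Aut(X)$ has a rational polyhedral fundamental domain on $\Nef^+(X)$.
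\item The group $\Bim(X)$ of bimeromorphic automorphisms has a rational polyhedral fundamental domain on $\Mov^+(X)$.
\end{enumerate}
\end{conjecture}

This was proved by Sterk \cite{Ste85} for K3 surfaces and by Prendergast-Smith \cite{PS12} for abelian varieties. For irreducible symplectic manifolds it is due to Markman \cite{Mar11}, Markman--Yoshioka \cite{MY15} and Amerik--Verbitsky \cite{AV17,AV20}. Our starting point is the theorem of Lehn, Mongardi and Pacienza \cite[Theorem~1.2]{LMP}, which establishes the conjecture for symplectic varieties that are
\begin{center}
projective, \ primitive, \ $\Q$-factorial, \ terminal, \ and satisfy $b_2\geq5$.
\end{center}
Gachet \cite{Gac25} extended it to canonical singularities and to finite quotients of products of such varieties and abelian varieties. Her result still assumes projectivity, and $b_2\geq 5$ for terminalizations of the symplectic factors of dimension greater than two.

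A general deformation of a primitive symplectic variety is not projective. Its N\'eron--Severi space then contains no K\"ahler class, and contractions and bimeromorphic models have to be read off from cones in $H^{1,1}(X)$. For irreducible symplectic \emph{manifolds}, Amerik and Verbitsky showed that $\Aut(X)$ has finitely many orbits on the faces of the K\"ahler cone. Their polyhedral fundamental domain \cite[Theorem~5.6]{AV17} concerns the ample cone of a projective manifold.

In this paper we remove all five hypotheses. We begin with the primitive case. Let $\sK(X)\subset H^{1,1}(X)$ be the K\"ahler cone, $\Nef(X)$ its closure, and $\Pos(X)\subset H^{1,1}(X)$ the positive cone of the Beauville--Bogomolov--Fujiki form $q$.

\begin{theorem}\label{thm:main}
Let $X$ be any primitive symplectic variety, projective or not.
\begin{enumerate}
\item There is a polyhedral cone $\Pi\subset H^{1,1}(X)$ such that $\Pi\cap\Pos(X)$ is a fundamental domain for the action of $\Aut(X)$ on $\Nef(X)\cap\Pos(X)$.
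\item If $X$ is $\Q$-factorial and terminal, so that $\Bim(X)$ acts on $H^{1,1}(X)$, the same holds for the action of $\Bim(X)$ on the big movable cone
\[
\sM(X)=\{\alpha\in\Pos(X)\mid q(\alpha,D)\geq0\text{ for every prime divisor }D\subset X\}.
\]
\item If $X$ is projective, then $\Aut(X)$ has a rational polyhedral fundamental domain on $\Nef^+(X)$. If moreover $X$ is as in (2), then $\Bim(X)$ has one on $\Mov^+(X)$.
\end{enumerate}
\end{theorem}

Item (3) is \cite[Theorem~1.2]{LMP} without the assumption on $b_2$, and for the nef cone without any assumption on the singularities. In (1) and (2) one has to intersect with the positive cone, since a very general K3 surface has a round K\"ahler cone and no automorphisms.

It is natural to ask for the same statement for every compact K\"ahler symplectic variety. This turns out to be false, already for manifolds.

\begin{theorem}\label{thm:torus}
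There is a complex torus $T$ of dimension four such that $\Aut(T)$ has no fundamental domain on $\sK(T)$ of the form $\Pi\cap\sK(T)$ with $\Pi$ a polyhedral cone. Moreover, $T$ has infinitely many elliptic fibrations up to automorphisms.
\end{theorem}

The statement becomes true once polyhedral is relaxed to semialgebraic. Let a group act linearly on a vector space $V$, preserving a subset $C$. As in reduction theory, we call $F\subset C$ a \emph{fundamental set} if its translates cover $C$ and only finitely many elements $g$ of the image of the group in $\GL(V)$ satisfy $gF\cap F\neq\emptyset$. A semialgebraic fundamental set contains a semialgebraic set meeting each orbit exactly once, namely the set of its lexicographically smallest points in each orbit.

\begin{theorem}\label{thm:general}
Let $X$ be any compact K\"ahler symplectic variety. Then $\Aut(X)$ has a semialgebraic fundamental set in $\sK(X)$, and $\Bim(X)$ has a semialgebraic fundamental set in the big movable cone of a terminalization of $X$.
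\end{theorem}

\begin{corollary}\label{cor:finite}
Let $X$ be a compact K\"ahler symplectic variety. Up to isomorphism, only finitely many compact K\"ahler symplectic varieties are bimeromorphic to $X$. Up to $\Aut(X)$ and isomorphisms of the target, $X$ has only finitely many bimeromorphic morphisms onto normal K\"ahler varieties.
\end{corollary}

For non-projective primitive symplectic varieties the finiteness is even uniform.

\begin{theorem}\label{thm:uniform}
Let $X$ be a non-projective $\Q$-factorial terminal primitive symplectic variety. The number of isomorphism classes of compact K\"ahler symplectic varieties bimeromorphic to $X$ is bounded by a constant depending only on the locally trivial deformation class of $X$.
\end{theorem}

We do not prove Theorem~\ref{thm:general} for all $K$-trivial varieties. We do reduce that problem to irreducible Calabi--Yau varieties of dimension at least three, which are projective (Theorem~\ref{thm:reduction}), and this settles all non-projective $K$-trivial varieties of dimension at most four. We address neither the relative conjecture nor the abundance question of whether the classes in $\Nef^+(X)$ are effective.

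Let us describe the proof. Using the transcendental base-point-free theorem of Hacon and Xie \cite{HX26}, we cross the walls of the K\"ahler cone one at a time. Each single wall-crossing deforms to a projective one, to which the results of \cite{LMP} apply. The Torelli theorem of Bakker and Lehn \cite{BL22} and a limit argument of Huybrechts \cite{Huy99,Huy03} then produce bimeromorphic automorphisms. The fundamental domain is built according to whether the N\'eron--Severi lattice is hyperbolic, parabolic or elliptic, a trichotomy that Oguiso \cite{Ogu08} used to study the groups in the smooth case. The Torelli theorem of \cite{BL22} does not cover projective varieties with $b_2=4$. For them we use Serebrennikov's finiteness theorems \cite{Ser26} and a termination argument with multiplier ideals. Finally, we pass to arbitrary symplectic varieties by means of the decomposition theorem \cite{BGL22} and the reduction theory of Borel and Harish-Chandra \cite{BHC62}. Note that \cite{HX26} and \cite{Ser26} are recent preprints. They enter only through Theorem~\ref{thm:mmp}(3) and Lemma~\ref{lem:irrational}, respectively.

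\subsection*{Notation and Conventions}
From now on a \emph{variety} is a normal, irreducible, compact K\"ahler space, and resolutions are K\"ahler. A variety is \emph{$K$-trivial} if it has canonical singularities and $c_1(K_X)=0$ in $H^2(X,\R)$. It is \emph{$\Q$-factorial} if every reflexive sheaf of rank one has an invertible reflexive power. We write $H^{1,1}(X)$ for the space of real $(1,1)$-classes. A \emph{polyhedral cone} is a finite intersection of closed linear half-spaces. Numbered results of \cite{LMP} refer to the arXiv version.

\section{Symplectic varieties and their models}\label{sec:prelim}

We collect the results that we quote, and attach a cone to each bimeromorphic model of a $K$-trivial variety.

\subsection{Primitive symplectic varieties}\label{ss:psv}
A variety $X$ is \emph{symplectic} if $X_\reg$ carries a holomorphic symplectic form $\sigma$ that extends holomorphically to a resolution. Such a variety is $K$-trivial. It is \emph{primitive} if moreover $H^1(X,\sO_X)=0$ and $H^0(X_\reg,\Omega^2)=\C\sigma$.

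Let $X$ be primitive symplectic of dimension $2n$. The following facts are in \cite[\S\S4--6]{BL22}. The lattice $\Lambda=H^2(X,\Z)/\text{torsion}$ carries a pure Hodge structure and a primitive integral bilinear form $q$ of signature $(3,b_2-3)$, which is invariant under locally trivial deformations. On $H^{1,1}(X)$ it is a positive multiple of $\int\alpha\beta(\sigma\bar\sigma)^{n-1}$ and has signature $(1,b_2-3)$. Writing $q(\alpha)=q(\alpha,\alpha)$, we have the Fujiki relation $\int\alpha^{2n}=c\,q(\alpha)^n$ with $c>0$. We put
\[
N=\Lambda\cap H^{1,1}(X),\qquad \rho=\operatorname{rk}N .
\]
The variety $X$ is projective if and only if $N$ contains a class of positive square. The space $\Def^{\rm lt}(X)$ of locally trivial deformations is smooth, its period map is a local isomorphism, and projective varieties are dense in it. Being $\Q$-factorial and terminal is preserved by small locally trivial deformations. Locally trivial families are topologically trivial, compatibly with the singular loci \cite[Proposition~5.1]{AV21}. Parallel transport and the monodromy group $\Mon(X)\subset\mathrm O(\Lambda)$ always refer to such families.

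\begin{theorem}\label{thm:known}
Let $X$ be a $\Q$-factorial terminal primitive symplectic variety, and let $f:X\to Y$ be a bimeromorphic morphism onto a primitive symplectic variety.
\begin{enumerate}
\item If $b_2(X)\geq5$, then $\Mon(X)$ has finite index in $\mathrm O(\Lambda)$, and on each connected component of the marked moduli space the period map is bijective over Mumford--Tate general points \cite[Theorem~1.1]{BL22}.
\item The map $f$ extends to a morphism from a locally trivial deformation of $X$ over $\Def^{\rm lt}(Y)$ to the universal locally trivial deformation of $Y$ \cite[Proposition~2.12]{LMP}.
\item A birational map between projective $\Q$-factorial terminal primitive symplectic varieties induces a parallel transport operator on $H^2$ \cite[Theorem~4.2]{LMP}.
\item If $b_2(X)\geq5$ and $f^*H^2(Y,\Q)=w^\perp$ for a primitive $w\in\Lambda$, then $-B\leq q(w)<0$, where $B$ depends only on the locally trivial deformation class of $X$ \cite[Propositions~7.2 and~7.7]{LMP}.
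\end{enumerate}
\end{theorem}

No projectivity is needed in (4). The first proposition cited there says that $w$ becomes a wall divisor on the projective deformations provided by (2), and the second one bounds the squares of primitive wall divisors.

\subsection{The K\"ahler minimal model program}
We use the negativity lemma freely, and otherwise need only the following.

\begin{theorem}\label{thm:mmp}
Let $X$ be a $K$-trivial variety.
\begin{enumerate}
\item There is a projective crepant bimeromorphic morphism $\widetilde X\to X$ with $\widetilde X$ $\Q$-factorial and terminal.
\item Suppose that $X$ is $\Q$-factorial and terminal. Let $f:X\to Y$ be a small bimeromorphic morphism of $K$-trivial varieties with $h^{1,1}(X)=h^{1,1}(Y)+1$, and let $L$ be an $f$-ample line bundle. Then the flop $X^+\to Y$ exists: it is small, $X^+$ is $\Q$-factorial and terminal, and the transform of $-L$ is ample over $Y$.
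\item If $\alpha\in H^{1,1}(X)$ is nef and big, then $\alpha=f^*\omega$ for a bimeromorphic morphism $f:X\to Y$ onto a variety and a K\"ahler class $\omega$ on $Y$.
\end{enumerate}
\end{theorem}

Items (1) and (2) belong to the minimal model program for projective morphisms of analytic spaces, see \cite[Theorems~1.3 and~1.4]{DHP24} and \cite{Fuj22}. Item (3) is \cite[Theorem~1.4]{HX26} for the generalized pair with zero boundary and nef part $\alpha$. We also recall two facts about a bimeromorphic morphism $f:X\to Y$ of $K$-trivial varieties. The subspace $f^*H^{1,1}(Y)$ is the annihilator of the contracted curves \cite[Lemma~3.3]{HP16}. Furthermore, $f$ is determined by these curves, since its fibers are chain connected by curves, by Hironaka's Chow lemma.

\subsection{Models and cells}
Let $X$ be a terminal $K$-trivial variety and $p:W\to X$ a resolution. Removing an analytic subset of codimension at least two from a manifold does not change $H^2$. Restriction therefore defines a map $p_*:H^2(W,\R)\to H^2(X_\reg,\R)$, whose kernel is spanned by the $p$-exceptional divisors. The space $V(X)=p_*H^{1,1}(W)$ does not depend on $W$. The \emph{big movable cone} is the convex cone
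\[
\sM(X)=\{p_*\beta\mid p:W\to X\text{ a resolution},\ \beta\in H^{1,1}(W)\text{ nef and big}\}\subset V(X).
\]
Proposition~\ref{prop:chambers} will show that this agrees with the description in Theorem~\ref{thm:main}.

A \emph{model} of $X$ is a bimeromorphic map $\phi:X\ratl Y$ to a $K$-trivial variety. Let $p:W\to X$ and $r:W\to Y$ resolve $\phi$. The effective exceptional divisors $K_{W/X}$ and $K_{W/Y}$ are numerically equivalent, hence equal by the negativity lemma. As $X$ is terminal, \emph{every $p$-exceptional divisor is $r$-exceptional}. In particular $\phi^*=p_*r^*$ is injective on $H^{1,1}(Y)$. We call
\[
\phi^*\sK(Y)\subset\sM(X)
\]
the \emph{cell} of the model. If $Y$ is terminal, then $\phi$ is an isomorphism in codimension one, and it identifies the spaces $V$, the cones $\sM$ and the cells of $X$ and $Y$. So $\Bim(X)$ acts on all of these.

\begin{lemma}\label{lem:cells}
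If the cells of two models $\phi_i:X\ratl Y_i$ meet, then $\phi_2\phi_1^{-1}$ is an isomorphism. Hence distinct cells are disjoint, the stabilizer in $\Bim(X)$ of the cell of $Y$ is $\Aut(Y)$, and two cells are in the same orbit if and only if $Y_1\cong Y_2$.
\end{lemma}

\begin{proof}
Suppose $\phi_1^*\omega_1=\phi_2^*\omega_2$ with $\omega_i$ K\"ahler. On a common resolution, $r_1^*\omega_1-r_2^*\omega_2$ is the class of a $p$-exceptional $\R$-divisor $E$, which is exceptional for both $r_i$. As $-E$ is $r_1$-nef and $E$ is $r_2$-nef, the negativity lemma gives $E=0$. Thus $r_1$ and $r_2$ contract the same curves, and so have the same fibers.
\end{proof}

\begin{definition}\label{def:tame}
A terminal $K$-trivial variety $X$ is \emph{tame} if the family of cells is locally finite in $\sM(X)$, and $\Bim(X)$ has a fundamental set in $\sM(X)$ which is a finite union of semialgebraic sets, each contained in a cell.
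\end{definition}

Tameness depends only on the bimeromorphic class of $X$, and it implies that the cells cover $\sM(X)$.

\begin{lemma}\label{lem:tame}
Let $X$ be tame. Then its models $Y$ fall into finitely many isomorphism classes. For each of them, $\Aut(Y)$ has a semialgebraic fundamental set in $\sK(Y)$, and there are only finitely many bimeromorphic morphisms from $Y$ to $K$-trivial varieties, up to $\Aut(Y)$ and isomorphisms of the target.
\end{lemma}

\begin{proof}
The fundamental set $F$ meets only finitely many cells, which gives the first claim. Let $c$ be the cell of $Y$, and let $g_1^{-1}c,\dots,g_k^{-1}c$ be the cells in its orbit that meet $F$. Put
\begin{equation}\label{eq:restrict}
F_c=\bigcup_j\,(g_jF\cap c).
\end{equation}
If $\alpha\in c\cap gF$, then $g^{-1}c=g_j^{-1}c$ for some $j$, so $gg_j^{-1}\in\Aut(Y)$ and $\alpha\in gg_j^{-1}F_c$. If $gF_c$ meets $F_c$, then $g_i^{-1}gg_jF$ meets $F$ for some $i,j$. So the semialgebraic set $F_c$ is a fundamental set.

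A bimeromorphic morphism $Y\to Z$ is determined by the cell $c'$ of $Z$, and $c'\subset\bar c$. By local finiteness each cell lies in the closure of only finitely many cells. Hence there are finitely many $\Bim(X)$-orbits of such pairs $(c,c')$.
\end{proof}

\begin{lemma}\label{lem:MF}
Let $X$ be a $\Q$-factorial terminal primitive symplectic variety. Then restriction to $X_\reg$ identifies $H^2(X,\Q)$ with $p_*H^2(W,\Q)$, so that $V(X)=H^{1,1}(X)$. Moreover,
\[
\sM(X)\subset\sF(X):=\{\alpha\in\Pos(X)\mid q(\alpha,D)\geq0\text{ for every prime divisor }D\}.
\]
\end{lemma}

\begin{proof}
For $x\in H^2(W,\Q)$, apply the Laplacian of $q$ exactly $n-1$ times to the polynomial $\alpha\mapsto\int x\,(p^*\alpha)^{2n-1}$ on $H^2(X,\Q)$. The result is a linear form, which we view as an element of $H^2(X,\Q)$ by means of $q$. This defines a morphism of Hodge structures $H^2(W,\Q)\to H^2(X,\Q)$. By the Fujiki relation its composition with $p^*$ is a nonzero scalar. Its kernel has type $(1,1)$, and so is spanned by line bundles. By $\Q$-factoriality these lie in the span of $p^*H^2(X,\Q)$ and the exceptional divisors. The latter sum is direct by the negativity lemma, which proves the first claim.

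Let $\alpha=p_*\beta$ with $\beta$ nef and big. Then $p^*\alpha=\beta+E$ with $E$ exceptional, and $E\geq0$ by the negativity lemma. Let $b$ be the positive multiple of $\int_Wxy(\sigma\bar\sigma)^{n-1}$ that restricts to $q$ on $H^{1,1}(X)$. For this form, exceptional divisors are orthogonal to $p^*H^{1,1}(X)$, and nef classes pair nonnegatively with pseudoeffective ones. Thus $q(\alpha,\gamma)=b(\beta,p^*\gamma)\geq0$ if $\gamma$ is effective or K\"ahler. If $\kappa$ is a K\"ahler class on $W$ with $\beta-\kappa$ pseudoeffective, then
\[
q(\alpha)=b(\beta,\beta+E)\geq b(\beta,\beta)\geq b(\beta,\kappa)\geq b(\kappa,\kappa)>0.\qedhere
\]
\end{proof}

\section{Projective varieties with second Betti number four}\label{sec:four}

In this section $X$ is a $\Q$-factorial terminal primitive symplectic variety of dimension $2n$ with $b_2=4$ and $\rho=2$. This is the only case with $\rho\geq2$ to which Theorem~\ref{thm:known}(1) and (4) do not apply.

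Here $X$ is projective and $H^{1,1}(X)=N_\R$. By \cite[Lemma~4.7 and Proposition~5.8]{LMP}, the classes in $\Pos(X)$ are big and $\sF(X)$ lies in the closed movable cone. By \cite{BCHM10}, the big classes in the closed movable cone are covered by cells, and these are locally finite in the big cone. The cells are the ample cones of the $\Q$-factorial terminal models and the rational rays of big classes that bound them. In particular $\sM(X)=\sF(X)$. By Theorem~\ref{thm:known}(3), all these models have the same lattice $(N,q)$.

\begin{lemma}\label{lem:irrational}
If the closure of $\sM(X)$ contains an irrational isotropic ray, then the image of $\Bim(X)$ in $\mathrm O(N)$ is infinite.
\end{lemma}

\begin{proof}
The lattice $N$ is anisotropic. By Pell's equation there is $g\in\mathrm O(N)$ of infinite order, with positive eigenvalues, for which the given ray is attracting. If $h\in N$ is ample, the classes $h_k=g^kh$ with $k\geq0$ are distinct, have the same square, and lie in the interior of $\sM(X)$. By the base-point-free theorem, $h_k$ is the class of an ample line bundle $H_k$ on a model $Y_k$. This model is isomorphic to $X$ in codimension one, because $h_k$ is orthogonal to no prime divisor. The degree $H_k^{2n}$ does not depend on $k$, and a fixed multiple of $H_k$ is very ample by \cite[Theorem~1.1 and Lemma~1.2]{Kol93}.

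We now use two results of Serebrennikov, namely the finiteness of minimal models and the finiteness of ample orbits from the introduction of \cite{Ser26}, which are proved there for klt Calabi--Yau pairs. First, crepant birational projective klt varieties with $K\equiv0$ that carry very ample line bundles of bounded degree form finitely many isomorphism classes. Second, on each such variety the numerical classes of ample line bundles of given degree form finitely many orbits under the automorphism group. Consequently infinitely many $h_k$ lie in a single $\Bim(X)$-orbit.
\end{proof}

The next argument rests on the stabilization of multiplier ideals, an observation of Hacon \cite{Hac04}. These ideals were applied to termination under a bound on the Cartier index by Kim \cite{Kim24}.

\begin{lemma}\label{lem:rational}
The cells do not accumulate at a rational isotropic ray.
\end{lemma}

\begin{proof}
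Suppose that they accumulate at the ray spanned by $e\in N$. Let $h\in N$ be ample and put $D_t=e+th$. There are rational numbers $1\geq t_1>t_2>\cdots$ tending to $0$ and $\Q$-factorial terminal models $X_i$ such that $\Nef(X_i)$ is spanned by $D_{t_i}$ and $D_{t_{i+1}}$.

Fix a projective resolution $p:W\to X$ and put $M=8n+1$. For a prime divisor $E$ over $X$, let $o_E(t)$ be the asymptotic order of vanishing of $D_t$ along $E$. It is a non-increasing function of $t>0$. Let $A(E)$ be the log discrepancy of $E$ over $X$. It equals the log discrepancy over each $X_i$, and it is at least the log discrepancy over $W$. For rational $t\in(0,1]$, the asymptotic multiplier ideal $\sJ_t=\sJ(W,M\|p^*D_t\|)$ therefore satisfies
\begin{equation}\label{eq:mult}
M\,o_E(t)-A(E)<\ord_E\sJ_t\leq M\,o_E(t).
\end{equation}
The first inequality follows from the definition and the second from subadditivity, see \cite[\S2]{ELMNP06}.

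The ideals $\sJ_t$ shrink as $t$ decreases. By Nadel vanishing and Castelnuovo--Mumford regularity there is one line bundle $L$ such that all $\sJ_t\otimes L$ are globally generated. As $H^0(W,L)$ has finite dimension, $\sJ_t$ is constant for $0<t\leq t_i$ once $i$ is large. Fix such an $i$ and put $s=t_{i+1}/2$. Then \eqref{eq:mult} gives
\[
o_E(s)-o_E(t_i)<A(E)/M\qquad\text{for all }E.
\]

Let $o'_E(t)$ be the asymptotic order of vanishing computed on $X_i$. For a divisor on $X$, the difference between its order along $E$ and that of its strict transform on $X_i$ depends only on its numerical class, and does so linearly. Hence $\ell=o_E-o'_E$ is an affine function of $t$. It equals $o_E$ on $[t_{i+1},t_i]$, so it is non-increasing. Therefore
\[
o_E'(s)=o_E(s)-\ell(s)\leq o_E(s)-o_E(t_i)<A(E)/M .
\]
The section ring of $D_s$ is finitely generated \cite{BCHM10}. So if $k$ is large and divisible and $\Delta\in\frac1k|kD_s|$ is general on $X_i$, the pair $(X_i,M\Delta)$ is klt.

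The class $D_s$ is negative on the extremal ray of curves on $X_i$ orthogonal to $D_{t_{i+1}}$. By the cone theorem \cite[Theorem~3.7]{KM98}, this ray contains a curve $C$ with $0<-M\,D_s\cdot C\leq4n$. But $2D_s=e+D_{t_{i+1}}$, so $-2D_s\cdot C=-e\cdot C$, which is a positive integer. Thus $M\leq8n$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:four}
There is a rational polyhedral cone in the closure of $\Pos(X)$ that meets only finitely many cells and whose $\Bim(X)$-translates cover $\sM(X)$.
\end{proposition}

\begin{proof}
If the image of $\Bim(X)$ in $\mathrm O(N)$ is infinite, it acts cocompactly on the line $\Pos(X)/\R_{>0}$, and we take the cone over a long compact interval with rational end points. Otherwise the closure of $\sM(X)$ has the required properties, by Lemmas~\ref{lem:irrational} and~\ref{lem:rational}.
\end{proof}

\section{Monodromy and cones}\label{sec:mon}

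In this section and the next, $X$ is an arbitrary $\Q$-factorial terminal primitive symplectic variety. We write $V,\Pos,\sM,\sF$ for $H^{1,1}(X),\Pos(X),\sM(X),\sF(X)$.

\subsection{Walls}
Call a model $\phi:X\ratl X_1$ \emph{good} if $X_1$ is $\Q$-factorial and terminal and the isomorphism $\phi^*:H^2(X_1,\Q)\to H^2(X,\Q)$ given by Lemma~\ref{lem:MF} is a parallel transport operator. We then use $\phi^*$ to identify the two lattices. A primitive $w\in N$ is a \emph{wall class} if $w^\perp=f^*H^2(Y,\Q)$ for a bimeromorphic morphism $f$ from a good model to a primitive symplectic variety $Y$.

There is a constant $B$ such that $-B\leq q(w)<0$ for all wall classes. For $b_2\geq5$ we take the constant of Theorem~\ref{thm:known}(4). For $\rho\leq1$ the assertion is trivial. In the remaining case there are finitely many $\Bim(X)$-orbits of wall classes, by Proposition~\ref{prop:four}. Consider the hyperplane arrangement
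\[
\sA=\{w^\perp\subset V\mid w\in N,\ -B\leq q(w)<0\}.
\]
It is locally finite in $\Pos$, because $V$ has signature $(1,b_2-3)$, and it is invariant under all Hodge isometries of $\Lambda$. It partitions $\Pos$ into relatively open convex \emph{faces}. The open faces are called \emph{chambers}.

\begin{lemma}\label{lem:flop}
Let $X_1$ be a good model, let $f_1:X_1\to Y$ be a small morphism as in Theorem~\ref{thm:mmp}(2), and let $f_2:X_2\to Y$ be its flop. Then $X_2$ is good.
\end{lemma}

\begin{proof}
The varieties $Y$ and $X_2$ are primitive symplectic. By Theorem~\ref{thm:known}(2) we obtain families of morphisms $X_{1,t}\to Y_t\leftarrow X_{2,t}$ over $\Def^{\rm lt}(Y)$. They are crepant, hence isomorphisms over $Y_{t,\reg}$. By topological triviality, the restriction maps
\[
r_{i,t}:H^2(X_{i,t},\Q)\longrightarrow H^2(Y_{t,\reg},\Q)
\]
are morphisms of constant local systems. They are injective for $t=0$ because the $f_i$ are small, and so they are injective for all $t$. The map $\psi_t:X_{1,t}\ratl X_{2,t}$ satisfies $r_{1,t}\psi_t^*=r_{2,t}$, so $\psi_t^*$ does not depend on $t$. If $Y_t$ is projective, then so are the $X_{i,t}$, and $\psi_t^*$ is a parallel transport operator by Theorem~\ref{thm:known}(3). Hence so is $\psi_0^*$.
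\end{proof}

\begin{proposition}\label{prop:chambers}
We have $\sM=\sF$, and this cone is a union of closures in $\Pos$ of chambers. Every face contained in $\sM$ lies in a cell. Every $\Q$-factorial terminal model of $X$ is good.
\end{proposition}

\begin{proof}
\emph{Step 1: one good model.} Let $X_1$ be good and let $\alpha\in\Nef(X_1)\cap\Pos$. Then $\alpha^{2n}>0$, so $\alpha$ is big \cite{DP04}. By Theorem~\ref{thm:mmp}(3), $\alpha=f^*\omega$ for a bimeromorphic morphism $f:X_1\to Y$ and a K\"ahler class $\omega$. The variety $Y$ is primitive symplectic, and $f$ contracts exactly the curves on which $\alpha$ vanishes. The orthogonal complement $N_f$ of $f^*H^2(Y,\Q)$ is a negative definite subspace of $N_\Q$, spanned by the duals of these curves.

Suppose that $\alpha$ is a boundary point of $\sK(X_1)$ with a unique supporting hyperplane. Each contracted curve defines a supporting hyperplane, so $N_f$ is spanned by a wall class $w$, and $\alpha\in w^\perp$. Such points are dense in the boundary of any open convex set. As $\sA$ is locally finite, the boundary of $\sK(X_1)$ in $\Pos$ is contained in the union of the hyperplanes of $\sA$. Hence $\Nef(X_1)\cap\Pos$ is a union of closures of chambers.

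A linear form that is nonnegative on a face and vanishes at one of its points vanishes on the whole face. So all classes in a face contained in $\Nef(X_1)$ define the same morphism $f$, and they lie in the same cell.

\emph{Step 2: crossing walls.} Let $\sU$ be the union of the cones $\Nef(X_1)\cap\Pos$ over all good models. By Step~1 it is closed in $\Pos$, and by Lemma~\ref{lem:MF} we have $\sU\subset\sM\subset\sF$. Suppose $\sU\neq\sF$. Join a general point of $\sK(X)$ to a general point of the interior of $\sF$ outside $\sU$. The segment first leaves $\sU$ at a point $\gamma$ of a face of codimension one. There it passes from a chamber contained in $\sK(X_1)$, with $X_1$ good, to a chamber $c$ disjoint from $\sU$.

By Step~1, $\gamma$ defines $f:X_1\to Y$ with $N_f=\Q w$. A K\"ahler class on $X_1$ is the sum of a pullback and a nonzero multiple of $w$, so we may choose the sign of $w$ to make it $f$-ample. A divisor contracted by $f$ would be orthogonal to $\gamma$. This is impossible as $\gamma$ lies in the interior of $\sF$, so $f$ is small. Its flop $X_2$ is good by Lemma~\ref{lem:flop}. For small $\varepsilon>0$ the class $\gamma-\varepsilon w$ is K\"ahler on $X_2$ and lies in $c$, a contradiction. Hence $\sU=\sM=\sF$.

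Finally, the cell of a $\Q$-factorial terminal model is open in $V$. So it meets the cell of a good model, and Lemma~\ref{lem:cells} shows that the model is good.
\end{proof}

\subsection{A Hodge-theoretic Torelli theorem}
Let $G\subset\Mon(X)$ be the subgroup of Hodge isometries preserving $\Pos$. By Proposition~\ref{prop:chambers}, $\Bim(X)$ acts on $\Lambda$ through a subgroup $\Gamma\subset G$. The proof of the following statement is modeled on \cite{Huy99,Huy03}.

\begin{proposition}\label{prop:torelli}
Assume $b_2\geq5$. Let $g\in G$, and let $c$ be a chamber such that $c$ and $gc$ both lie in $\sM$. Then $g$ acts on $V$ as an element of $\Gamma$.
\end{proposition}

\begin{proof}
Replacing $X$ by a good model, we may assume $c\subset\sK(X)$. For a marking $\mu$, the pairs $(X,\mu)$ and $(X,\mu g^{-1})$ have the same period and lie in the same component of the marked moduli space. Identify the bases of their Kuranishi families by the period map. By Theorem~\ref{thm:known}(1) there are isomorphisms $X_t\to X_t'$ inducing $g$, for a sequence of points $t$ tending to $0$. The volumes of their graphs are computed in cohomology and so are bounded. As in the proof of \cite[Theorem~6.14]{BL22}, a subsequence of the graphs converges to an effective cycle $Z=\sum m_jZ_j$ on $X\times X$ in the same homology class.

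The cycle $Z$ has degree one over each factor, and $\int_Z\mathrm{pr}_1^*\sigma^n\cdot\mathrm{pr}_2^*\bar\sigma^n\neq0$. The class $\sigma^n$ vanishes on a resolution of any proper subvariety of $X$, by its Hodge type. So some component $Z_0$ dominates both factors. By the degrees, $Z_0$ is the graph of some $f\in\Bim(X)$, we have $m_0=1$, and no other component dominates a factor.

Let $\alpha\in c$. Computing $\mathrm{pr}_{2*}(\mathrm{pr}_1^*\alpha\cap[Z])$ and restricting to $X_\reg$, we find
\[
g\alpha=f_*\alpha+D,\qquad D=\sum m_j(\alpha\cdot C_j)\,D_j.
\]
The sum runs over those $j$ for which $D_j=\mathrm{pr}_2(Z_j)$ is a divisor, and the curve $C_j\subset X$ is a general fiber of $Z_j\to D_j$. As $\alpha$ is K\"ahler, $D$ is effective. Both $g$ and $f_*$ are isometries, so $q(D,g\alpha+f_*\alpha)=0$. Since $g\alpha+f_*\alpha$ lies in the interior of $\sF$, this forces $D=0$. Thus $g=f_*$ on the open set $c$, and hence on $V$.
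\end{proof}

\section{Proof of the cone conjecture for primitive symplectic varieties}\label{sec:proof}

\subsection{The three types}
We distinguish three cases, and in each we single out a class of subsets of $\Pos$, which we call \emph{$N$-bounded}.

\emph{Hyperbolic type:} $N$ has signature $(1,\rho-1)$, that is, $X$ is projective. Let $\pi:V\to N_\R$ be the orthogonal projection; it maps $\Pos$ into itself. A subset of $\Pos$ is $N$-bounded if its image under $\pi$ lies in a rational polyhedral cone contained in the closure of $\Pos$.

\emph{Parabolic type:} $N$ is negative semidefinite with radical $\Z e$, where $e\neq 0$ is in the closure of $\Pos$. The affine space $\E=\{x\in N_\R^\vee\mid x(e)=1\}$ gets a Euclidean metric from the form $-q$ on $N/\Z e$. Define
\[
\pi:\Pos\to\E,\qquad\pi(\alpha)=q(\alpha,\cdot)/q(\alpha,e).
\]
This map is surjective, because $\alpha+te\in\Pos$ for $t\gg0$ whenever $q(\alpha,e)>0$. A subset is $N$-bounded if its image in $\E$ is bounded.

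\emph{Elliptic type:} $N$ is negative definite, possibly zero. Every subset is $N$-bounded.

In all cases, finite unions, convex hulls and $G$-translates of $N$-bounded sets are $N$-bounded. If $\rho\leq1$, then $\Pos$ itself is $N$-bounded.

\begin{lemma}\label{lem:finitewalls}
An $N$-bounded set meets only finitely many hyperplanes of $\sA$, and only finitely many faces.
\end{lemma}

\begin{proof}
The second claim follows from the first one applied to the convex hull. In the elliptic case $\sA$ is finite. In the parabolic case the vectors defining $\sA$ have finitely many classes $w_1,\dots,w_\nu$ modulo $e$, and $\sA$ consists of the preimages of the hyperplanes $\{x(w_i)=k\}\subset\E$ with $k\in\Z$.

The hyperbolic case is \cite[Proposition~3.4]{MY15}, and we recall the reason. Let $v_1,\dots,v_k\in N$ generate a cone in the closure of $\Pos$, and suppose that $w^\perp\in\sA$ meets this cone inside $\Pos$. Either $w$ is orthogonal to a sum of distinct $v_i$ that lies in $\Pos$, or $q(w,v_i)>0>q(w,v_j)$ for some $i,j$. In the first case $w$ is a vector of bounded square in one of finitely many definite lattices. In the second case the projection of $w$ to the plane spanned by $v_i,v_j$ has square at most $-\delta\,|q(w,v_i)\,q(w,v_j)|$, with $\delta>0$ independent of $w$. The complement of the plane is negative definite. So the two integers are bounded, and then so is $w$.
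\end{proof}

\begin{proposition}\label{prop:cover}
There is an $N$-bounded set $P\subset\sM$ with $\Gamma P=\sM$. For every model $Y$, with cell $c$, there is an $N$-bounded set $P_c\subset c$ with $\Aut(Y)P_c=c$.
\end{proposition}

\begin{proof}
For $\rho\leq1$ take $P=\sM$, and for $(b_2,\rho)=(4,2)$ use Proposition~\ref{prop:four}. Assume now that $b_2\geq5$. We claim that $GP_0=\Pos$ for some $N$-bounded set $P_0$. This is trivial in the elliptic case. In the hyperbolic case the image of $G$ in $\mathrm O(N)$ has finite index by Theorem~\ref{thm:known}(1), and the claim is classical reduction theory \cite[Chapter~II]{AMRT}. In the parabolic case, the Eichler transvections
\begin{equation}\label{eq:eichler}
t_v(x)=x+q(x,e)v-q(x,v)e-\tfrac12q(v)q(x,e)e,\qquad v\in2N,
\end{equation}
are Hodge isometries of $\Lambda$ preserving $\Pos$, and $t_vt_{v'}=t_{v+v'}$. So $t_v\in G$ for $v\in mN$, where $m=2\cdot[\mathrm O(\Lambda):\Mon(X)]!$. On $\E$ the map $t_v$ is the translation by $q(v,\cdot)$. These translations form a lattice of full rank, which proves the claim.

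By Lemma~\ref{lem:finitewalls} and local finiteness, only finitely many chambers have a closure meeting $P_0$. Let $c_1,\dots,c_k$ be those among them that have a translate $g_jc_j\subset\sM$ with $g_j\in G$, and put $P=\bigcup_jg_j(P_0\cap\bar c_j)$. Any $\alpha\in\sM$ lies in the closure of a chamber $c'\subset\sM$. Choose $g\in G$ with $\alpha\in gP_0$. Then $g^{-1}c'=c_j$ for some $j$, and $\alpha\in gg_j^{-1}P$. By Proposition~\ref{prop:torelli}, $gg_j^{-1}$ acts on $V$ as an element of $\Gamma$. Hence $\Gamma P=\sM$.

In all cases $P$ meets finitely many faces, and so finitely many cells. We obtain $P_c$ from $P$ by formula~\eqref{eq:restrict}.
\end{proof}

\begin{proposition}\label{prop:domain}
Let $(C,\Delta)$ be either $(\sM,\Gamma)$, or the closure in $\Pos$ of a cell together with the stabilizer of this cell in $\Gamma$. Let $U$ be the linear span of $C$. There is a polyhedral cone $\Pi\subset U$ such that $\Pi\cap\Pos$ is $N$-bounded and is both a fundamental domain and a fundamental set for $\Delta$ on $C$. In the hyperbolic case, $\Delta$ also has a rational polyhedral fundamental domain on the convex hull $C^+$ of $\overline C\cap N_\Q$.
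\end{proposition}

\begin{proof}
By Proposition~\ref{prop:chambers} and its proof, $C$ is a convex union of faces, and $U=V\cap N_0^\perp$ for a negative definite subspace $N_0\subset N_\Q$. It follows that
\begin{itemize}
\item[$(*)$] $C$ is cut out in $U\cap\Pos$ by half-spaces defined over $N$, and only finitely many of their bounding hyperplanes meet any given $N$-bounded set.
\end{itemize}
Indeed, a general segment in $U$ from the relative interior of $C$ to a point of $U\cap\Pos$ outside $C$ leaves $C$ through a face of codimension one in $U$, and a hyperplane of $\sA$ that cuts out this face supports $C$. By Proposition~\ref{prop:cover}, the $\Delta$-translates of an $N$-bounded set $P\subset C$ cover the relative interior of $C$. We will only use these two properties. Replacing $\Lambda$ by $\Lambda\cap N_0^\perp$ changes neither the type nor the $N$-bounded subsets of $U$, so we may assume $U=V$.

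In each case we find a finite normal subgroup $\Delta_0\subset\Delta$ and an $N$-bounded, $\Delta_0$-invariant set $Q\subset C$ with the following properties. It is the intersection of $\Pos$ with a polyhedral cone, its translates cover $C$, only finitely many $g\in\Delta$ satisfy $gQ\cap Q\neq\emptyset$, and the interiors of $gQ$ and $Q$ are disjoint for $g\notin\Delta_0$. This suffices, for we can then take
\[
\{\alpha\in Q\mid q(\alpha,y)\leq q(\alpha,gy)\text{ for all }g\in\Delta_0\}
\]
with $y\in\Pos$ general. Note that a group of Hodge isometries of $\Lambda$ preserving $\Pos$ acts properly discontinuously on it, because a class in $\Pos$ spans a maximal positive subspace together with $\operatorname{Re}\sigma$ and $\operatorname{Im}\sigma$.

\emph{Hyperbolic type.} Let $\Delta_0$ be the kernel of the action on $N$. It fixes a point of $\Pos$, so it is finite. By $(*)$ we have $C=\Pos\cap\pi^{-1}(C_N)$ with $C_N=C\cap N_\R\subset C^+$, and $\pi(P)$ lies in a rational polyhedral cone contained in $C^+$. The translates of this cone cover the interior of $C_N$. In this situation Looijenga's theorem \cite[Proposition-Definition~4.1 and Application~4.14]{Loo14} provides a rational polyhedral fundamental domain $\Pi_0$ on $C^+$. Put $Q=\Pos\cap\pi^{-1}(\Pi_0)$.

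By \cite[Theorem~3.8]{Loo14}, only finitely many cones are of the form $g\Pi_0\cap\Pi_0$. The element $g$ maps the sum of the primitive generators of $\Pi_0\cap g^{-1}\Pi_0$ to that of $g\Pi_0\cap\Pi_0$. If $gQ$ meets $Q$, these sums lie in $\Pos$, which leaves finitely many possibilities for $g$.

\emph{Parabolic type.} Again let $\Delta_0$ be the kernel of the action on $N$. It acts on the lattice $e^\perp/\Z e$ through a finite group, because the Hodge structure splits this lattice over $\R$ into a positive and a negative definite part. An element of $\Delta_0$ that acts trivially there is given by \eqref{eq:eichler} for some rational $v\in e^\perp$. It sends $\sigma$ to $\sigma-q(\sigma,v)e$, so $v\in N_\Q$. It is trivial on $N$, so $v\in\Q e$ and $t_v$ is the identity. Hence $\Delta_0$ is finite.

The group $\Delta/\Delta_0\subset\GL(N)$ fixes $e$ and acts on $\E$ as a discrete group of isometries. By $(*)$ we have $C=\pi^{-1}(C_\E)$ for a closed, convex, locally polyhedral set $C_\E\subset\E$. The action on $C_\E$ is cocompact, as $\pi(P)$ is bounded. So the Dirichlet domain in $C_\E$ of a general point is a compact polytope, and we let $Q$ be its preimage.

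\emph{Elliptic type.} By $(*)$, the cone $C$ is cut out by finitely many half-spaces. If $\Delta$ is finite, take $\Delta_0=\Delta$ and $Q=C$. Suppose that $\Delta$ is infinite. The rational Hodge structure $N^\perp$ is irreducible, so its endomorphisms embed into $\C$ by their action on $\sigma$. Hence $\Delta$ acts on $N^\perp$ by commuting semisimple maps, while it acts on $N$ through a finite group. An infinite subgroup of $\GL(\Lambda)$ contains an element of infinite order. By Kronecker's theorem this element has an eigenvalue off the unit circle, necessarily on $V\cap N^\perp$. As this space is Lorentzian, there are exactly two such eigenvalues. They are simple, and have isotropic eigenvectors $v_+,v_-$ in the closure of $\Pos$.

By commutativity, every $g\in\Delta$ satisfies $gv_\pm=\lambda(g)^{\pm1}v_\pm$ for a character $\lambda:\Delta\to\R_{>0}$. Proper discontinuity at $v_++v_-$ shows that $\Delta_0=\ker\lambda$ is finite and that the image of $\lambda$ is generated by some $\lambda_0>1$. The ratio $q(\alpha,v_+)/q(\alpha,v_-)$ is multiplied by $\lambda(g)^{-2}$ under $g$. So we can take
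\[
Q=\{\alpha\in C\mid q(\alpha,v_-)\leq q(\alpha,v_+)\leq\lambda_0^2\,q(\alpha,v_-)\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For item (2), combine Propositions~\ref{prop:chambers} and~\ref{prop:domain}. An arbitrary primitive symplectic variety is a model of its $\Q$-factorial terminalization, which is again primitive symplectic. Its K\"ahler cone is a cell, whose stabilizer is its automorphism group by Lemma~\ref{lem:cells}. So Proposition~\ref{prop:domain} gives item (1). In the projective case the cone $C^+$ is $\Nef^+$ for a cell, and it is $\Mov^+$ for $\sM=\sF$ by \cite[Proposition~5.8]{LMP}. This gives item (3).
\end{proof}

\begin{corollary}\label{cor:psvtame}
Every terminal primitive symplectic variety is tame.
\end{corollary}

\begin{proof}
We may assume that it is $\Q$-factorial. The cells are unions of faces, so they are locally finite. The fundamental set of Proposition~\ref{prop:domain} is convex and meets finitely many hyperplanes of $\sA$. These cut it into finitely many semialgebraic pieces, each contained in a face and hence in a cell.
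\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Lemma~\ref{lem:cells} we have to bound the number of $\Gamma$-orbits of cells. If $\rho\leq1$ there are at most three faces. Otherwise $b_2\geq5$, since $X$ is not projective. By Propositions~\ref{prop:chambers} and~\ref{prop:torelli} it is then enough to bound the number of $G$-orbits of pairs consisting of a chamber and a face in its closure. We bound it in terms of $b_2$, $B$ and the integer $m$ from the proof of Proposition~\ref{prop:cover}, all of which depend only on the deformation class.

A definite integral lattice of rank at most $b_2$ has at most $(2\sqrt B+1)^{b_2}$ vectors with $|q|\leq B$, since the open balls of radius $\frac12$ around them are disjoint. This settles the elliptic case. In the parabolic case it bounds the number $\nu$ of vectors $w_i$ in the proof of Lemma~\ref{lem:finitewalls}. Number them so that $w_1,\dots,w_r$ is a basis of their rational span modulo $e$. We have $|q(w_i,w_j)|\leq B$. So the group generated by $t_{mw_1},\dots,t_{mw_r}$ moves every point of $\E$ into the open convex set
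\[
R=\{x\in\E\mid |x(w_i)|<rmB+1\text{ for }i\leq r\}.
\]
By Cramer's rule, each $w_i$ is modulo $e$ a combination of $w_1,\dots,w_r$ with bounded coefficients. So on $R$ each function $x(w_i)$ ranges over an interval of bounded length. Hence boundedly many hyperplanes of $\sA$, and boundedly many faces, meet $\pi^{-1}(R)$. If a face meets this open set, so does every adjacent chamber.
\end{proof}

\section{From primitive symplectic varieties to symplectic varieties}\label{sec:general}

We show that tori are tame, and that tameness passes to the products and quotients occurring in the decomposition theorem. We end with the torus of Theorem~\ref{thm:torus}.

\begin{proposition}\label{prop:toritame}
Every complex torus $T$ is tame.
\end{proposition}

\begin{proof}
Big classes on $T$ are K\"ahler, so $\sM(T)=\sK(T)$ is a single cell. It is the cone of positive definite hermitian forms on the tangent space. The group $\Bim(T)=\Aut(T)$ acts through $\mathbf G(\Z)$, where $\mathbf G\subset\GL(H_1(T,\Q))$ is the connected algebraic group of units of $\operatorname{End}(T)\otimes\Q$. This group need not be reductive. Its real points act on $\sK(T)$ algebraically, with compact stabilizers.

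By \cite[Theorems~6.5 and~6.12]{BHC62} there are a maximal compact subgroup $K\subset\mathbf G(\R)$ and a set $\Omega\subset\mathbf G(\R)$ such that $\Omega K=\Omega$, $\mathbf G(\Z)\Omega=\mathbf G(\R)$, and $g\Omega\cap\Omega\neq\emptyset$ for only finitely many $g\in\mathbf G(\Z)$. The set constructed there can be taken semialgebraic. Indeed, it is the product of a bounded subset of the unipotent radical and the intersection of a Levi subgroup with finitely many translates of a Siegel set of the general linear group.

The forms whose stabilizer in $\mathbf G(\R)$ lies in $K$ make up a semialgebraic set. It meets every $\mathbf G(\R)$-orbit, as every compact subgroup is conjugate into $K$. By semialgebraic choice it contains a semialgebraic set $\Sigma$ meeting every such orbit exactly once. The $\mathbf G(\Z)$-translates of the semialgebraic set $F=\Omega\Sigma$ cover $\sK(T)$. Suppose that $g\omega h=\omega'h'$ with $g\in\mathbf G(\Z)$, $\omega,\omega'\in\Omega$ and $h,h'\in\Sigma$. Then $h=h'$, so $g\omega\in\omega'K\subset\Omega$. Hence $F$ is a fundamental set.
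\end{proof}

\subsection{The decomposition theorem}
By \cite[Theorem~A]{BGL22}, every $K$-trivial variety has a quasi-\'etale cover of the form
\begin{equation}\label{eq:product}
X_0\times X_1\times\dots\times X_k,
\end{equation}
where $X_0$ is a torus and each $X_i$ with $i\geq1$ is an irreducible symplectic or irreducible Calabi--Yau variety of dimension at least two. This means that on $X_i$, and on each of its quasi-\'etale covers, the algebra of reflexive forms is generated by a symplectic form, respectively by a nowhere vanishing form of top degree. Irreducible symplectic varieties are primitive, and in dimension two the two notions agree. If the original variety is terminal, so are the factors.

\begin{lemma}\label{lem:cover}
Let $X$ be terminal and $K$-trivial. There is a Galois quasi-\'etale cover $X'\to X$ of the form \eqref{eq:product} to which every element of $\Bim(X)$ lifts. Every element of $\Bim(X')$ is a product of bimeromorphic maps $X_i\ratl X_{\tau(i)}$, for a permutation $\tau$ fixing $0$.
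\end{lemma}

\begin{proof}
Consider a product \eqref{eq:product}, or a quasi-\'etale cover of one. Such a cover is dominated by a product of covers of the factors, so it has no new reflexive forms. At a general point, the linear automorphisms of the tangent space that fix all reflexive forms make up a product of groups $\mathrm{Sp}$ and $\mathrm{SL}$, one for each $i\geq1$. The tangent spaces of the factors are the isotypic components for this group, the torus giving the trivial one. So every bimeromorphic automorphism preserves the foliation given by the torus and permutes the other ones. This proves the last claim.

Quasi-\'etale covers of $X$ correspond to subgroups of finite index in the finitely generated group $\pi_1(X_\reg)$. The elements of $\Bim(X)$ are isomorphisms in codimension one, so they act on this group by outer automorphisms. Start with a cover \eqref{eq:product}, corresponding to $\prod_iL_i$ with $L_i=\pi_1(X_{i,\reg})$. Choose a characteristic subgroup $L\subset\pi_1(X_\reg)$ of finite index contained in $\prod_iL_i$. All of $\Bim(X)$ lifts to the Galois cover defined by $L$. The normal subgroups $L\cap L_i$ of $L$ are the fundamental groups of the general leaves of the foliations above. So they are permuted by all lifts, including the deck transformations. Hence $\prod_i(L\cap L_i)$ is normal in $\pi_1(X_\reg)$ and stable under $\Bim(X)$, and it defines the required cover.
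\end{proof}

The last step of the following proof adapts the classical argument for the finiteness of conjugacy classes of finite subgroups in arithmetic groups, cf.\ \cite{BS64}. In the projective setting, descent to finite quotients was obtained by a different method in \cite{Gac25}.

\begin{theorem}\label{thm:reduction}
Let $X$ be a terminal $K$-trivial variety, and let $u:X'\to X$ be as in Lemma~\ref{lem:cover}. If the irreducible Calabi--Yau factors of $X'$ of dimension at least three are tame, then $X$ is tame.
\end{theorem}

\begin{proof}
\emph{Step 1: $X'$ is tame.} All factors $X_i$ are tame, by hypothesis, Corollary~\ref{cor:psvtame} and Proposition~\ref{prop:toritame}. For $i\geq1$ the resolutions of $X_i$ have $b_1=0$, so $V(X')=\bigoplus V(X_i)$. We have $\sM(X')=\prod\sM(X_i)$. Indeed, one inclusion is clear, and for the other we note that a nef and big class on a resolution of $X'$ stays nef and big on the preimage of a general slice $X_i\times\{\mathrm{pt}\}$. Products of cells are cells, and they cover $\sM(X')$. So they are all the cells, and these are locally finite.

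To find a fundamental set, we may replace factors by bimeromorphic ones and assume that any two bimeromorphic factors are equal. By Lemma~\ref{lem:cover}, $\Bim(X')$ is then the semidirect product of $\prod\Bim(X_i)$ and the group of permutations of equal factors. Choose fundamental sets $F_i$ as in Definition~\ref{def:tame}, equal for equal factors. Then $F'=\prod F_i$ is as required.

\emph{Step 2: the cells of $X$.} Let $H$ be the Galois group of $u$. The map $u^*$ embeds $V(X)$ into $V(X')^H$, and $\sM(X)$ into $\sM(X')^H$. Let $c'$ be a cell of $X'$ containing an $H$-invariant class, and let $Y'$ be its model. By Lemma~\ref{lem:cells}, $H$ acts on $Y'$ by automorphisms. Every prime divisor of $Y'$ is a divisor of $X'$, so the action is free in codimension one. Hence $Y=Y'/H$ has torsion canonical sheaf, with the same pluricanonical generator as $X$, and so it has canonical singularities.

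An invariant K\"ahler class on $Y'$ contains an invariant K\"ahler form. Its invariant local potentials descend to continuous strictly plurisubharmonic functions on $Y$, which can be smoothed without changing the class \cite{Var89}. Conversely, K\"ahler classes pull back to K\"ahler classes under finite maps. So $Y$ is a model of $X$, and its cell is $(c')^H$. We conclude that $\sM(X)=\sM(X')^H$, and that the cells of $X$ are the nonempty sets $(c')^H$. They are locally finite.

\emph{Step 3: a fundamental set for $X$.} The irreducible factors have no vector fields, so $\Aut^0(X')$ is the group $T$ of translations of $X_0$. It is normal in $\Bim(X')$ and acts trivially on $V(X')$. Any element acting trivially on $V(X')$ is an automorphism fixing a K\"ahler class. By the theorem of Fujiki and Lieberman \cite[Theorem~4.8]{Fuj78}, applied to a functorial resolution, these elements form finitely many $T$-cosets. Therefore
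\[
S=\{g\in\Bim(X')\mid gF'\cap F'\neq\emptyset\}
\]
is a finite union of $T$-cosets.

If $gF'$ contains an $H$-invariant class, then $h\mapsto g^{-1}hg$ is a homomorphism from $H$ to $\Bim(X')$ with image in $S$. Modulo $T$ there are only finitely many such homomorphisms. Those with a given reduction modulo $T$ are classified up to $T$-conjugacy by a group $H^1(H,T)\cong H^2(H,H_1(T,\Z))$, which is finite. Hence all these $g$ lie in finitely many double cosets $Zg_jT$, where $Z$ is the centralizer of $H$ in $\Bim(X')$. The elements of $Z$ descend to $X$. So the $\Bim(X)$-translates of
\[
F=\bigcup_j\,(g_jF')^H
\]
cover $\sM(X)$. If $g\in\Bim(X)$ satisfies $gF\cap F\neq\emptyset$, then a lift of $g$ lies in some $g_iSg_j^{-1}$, which leaves finitely many possibilities for the action of $g$ on $V(X)$. By Step~2, $F$ is a finite union of semialgebraic subsets of cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} and Corollary~\ref{cor:finite}]
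A terminalization $\widetilde X$ of $X$ is symplectic, and so is its cover \eqref{eq:product}. An irreducible Calabi--Yau factor of dimension at least three has no reflexive $1$-forms or $2$-forms, so it would lie in the kernel of the symplectic form. Hence there is no such factor, and $\widetilde X$ is tame by Theorem~\ref{thm:reduction}. The target of a bimeromorphic morphism from $X$ to a variety is again symplectic, so all assertions follow from Definition~\ref{def:tame} and Lemma~\ref{lem:tame}.
\end{proof}

\begin{corollary}
Let $X$ be a non-projective $K$-trivial variety of dimension at most four. Then the conclusions of Theorem~\ref{thm:general} hold for $X$, and only finitely many $K$-trivial varieties are bimeromorphic to $X$, up to isomorphism.
\end{corollary}

\begin{proof}
Suppose that the cover \eqref{eq:product} of a terminalization has an irreducible Calabi--Yau factor of dimension at least three. The only other possible factor is an elliptic curve, so a resolution of the cover has $h^{2,0}=0$. Then $X$ is Moishezon, and hence projective by \cite{Nam02}. This is excluded, so Theorem~\ref{thm:reduction} and Lemma~\ref{lem:tame} apply.
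\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Choose $\tau,z_1,z_2,z_3\in\C$ algebraically independent over $\Q$, with $\operatorname{Im}\tau>0$. With $E_{ij}$ the elementary $4\times4$ matrices, put
\[
Z=\tau I+z_1E_{14}+z_2E_{24}+z_3E_{34},\qquad T=\C^4/(\Z^4+Z\Z^4).
\]
An endomorphism of $T$ is a matrix $a+Zc$ with $(a+Zc)Z=b+Zd$, where $a,b,c,d$ are integer matrices. This is a polynomial identity in $\tau,z_1,z_2,z_3$. It gives $b=c=0$ and $a=d$, and it shows that $a$ commutes with $E_{14},E_{24},E_{34}$. Hence the linear automorphisms of $T$ are the matrices $\pm(I+\sum_{i\leq3}n_iE_{i4})$ with $n\in\Z^3$. For each primitive $v\in\Z^3$, the line $\C\,(v,0)$ defines an elliptic curve $E_v\subset T$, which is preserved by all of these matrices. So the fibrations $T\to T/E_v$ are pairwise inequivalent as $\pm v$ varies.

Write a hermitian $4\times4$ matrix in blocks as $(A,x,r)$, with $A$ hermitian of size $3$, $x\in\C^3$ and $r\in\R$. Then $\Aut(T)$ acts on $H^{1,1}(T)$ through $\Z^3$, by
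\[
n\cdot(A,x,r)=(A,\ x+An,\ r+2\operatorname{Re}(n^tx)+n^tAn).
\]
Suppose that $\Pi\cap\sK(T)$ is a fundamental domain, with $\Pi$ a polyhedral cone. Then $\Pi$ has nonempty interior. The block $A$ and the determinant are invariant, so $\Pi$ contains a sequence $(I,x_k,r_k)$ with $r_k-|x_k|^2\to\infty$. Dividing by $r_k$, we see that $\Pi$ contains the invariant class $\eta=(0,0,1)$.

The image $\Pi_1$ of $\Pi$ under $(A,x,r)\mapsto A$ is a polyhedral cone containing all positive definite matrices. So it is defined by finitely many inequalities $\operatorname{tr}(P_jA)\geq0$ with $P_j\neq0$ positive semidefinite. Choose $v\in\Z^3$ with $v^tP_jv>0$ for all $j$. Then $A_0=vv^t$ is interior to $\Pi_1$, so it is the image of an interior point $(A_0,x_0,r_0)$ of $\Pi$. Choose $0\neq n\in\Z^3$ with $v^tn=0$ and $\operatorname{Re}(n^tx_0)\geq0$. Then
\[
n\cdot(A_0,x_0,r_0)=(A_0,x_0,r_0)+2\operatorname{Re}(n^tx_0)\,\eta
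\]
is interior to $\Pi$ as well. For small $\varepsilon>0$, both $\alpha=(A_0+\varepsilon I,x_0,r_0)$ and $n\cdot\alpha$ are therefore interior to $\Pi$. For $s\gg0$ the class $\alpha+s\eta$ is positive definite. It and its translate by $n$ both lie in the interior of $\Pi\cap\sK(T)$, a contradiction.
\end{proof}

\end{document}
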